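\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Ch}{\mathrm{Ch}^b}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sHom}{\mathscr{H}\kern-2pt om}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
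\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of Xie's theorem on the Hermitian $K$-theory of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xie's description of the Hermitian $K$-theory of a
smooth quadric over a commutative ring containing $\frac12$, for every shift and
twist. Besides the general theorems of Hermitian $K$-theory, it uses only the
Clifford sequence and the cohomology of projective space. The Tate resolution
does not appear, and no boundary map has to be computed.
\end{abstract}
\maketitle

\section{Introduction}

Fix a commutative ring $k$ and a non-degenerate quadratic form $(P,q)$ of rank
$n=d+2$ over $k$, and write $p\colon Q\to\operatorname{Spec}k$ for the associated
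projective quadric. Let $C=C_0\oplus C_1$ be the Clifford algebra of $q$, and let
$\sigma$ be its anti-involution fixing $P$. Swan \cite{Swan} proved that
$K(Q)\simeq K(k)^d\oplus K(C_0)$. The Hermitian counterpart is due to Xie, for
Witt groups in \cite{Xie19} and for Grothendieck--Witt spectra in \cite{Xie}. Our
purpose is to give a simpler proof of the latter result.

For $\sL=\sO(-\ell)$, put $a=\lfloor \ell/2\rfloor$. Let $\fA_\sL$ be the dg
category generated by the Swan bundle $\sU_a$ if $\ell$ is odd, and by $\sU_a$ and
$\sO(-a)$ if $\ell$ is even (Definition~\ref{def:A}). It is stable under the
duality with values in $\sL$.

\begin{theo}[{Xie \cite[Theorem 1.1]{Xie}}]\label{main}
Assume that $\frac12\in k$. Let $i,\ell\in\mathbb Z$ and $\sL=\sO(-\ell)$.
\begin{enumerate}
\item[(1)] For $\ell=d-1$, we have a stable equivalence
\[ K(k)^{\lfloor d/2\rfloor}\oplus\GW^{[i]}(\fA_\sL)
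   \xrightarrow{\ \simeq\ }\GW^{[i]}(Q,\sL). \]
\item[(2)] For $\ell=d$, we have a homotopy fibration
\[ K(k)^{\lceil d/2\rceil-1}\oplus\GW^{[i]}(\fA_\sL)\longrightarrow
   \GW^{[i]}(Q,\sL)\xrightarrow{\ p_*\ }\GW^{[i-d]}(k,\Lambda^nP). \]
\end{enumerate}
The term $\GW^{[i]}(\fA_\sL)$ is described as follows.
\begin{enumerate}
\item[(a)] For $\ell$ odd, it is stably equivalent to the Grothendieck--Witt
spectrum $\GW^{[i]}(C_0,C_1)$ of finitely generated projective left
$(C_0,\sigma)$-modules with duality coefficient $(C_1,\sigma)$.
\item[(b)] For $\ell$ even, there is a distinguished triangle
\[ \GW^{[i]}(k)\longrightarrow\GW^{[i]}(\fA_\sL)\longrightarrow
   \GW^{[i+1]}(C_0,\sigma)\xrightarrow{\ \eta\cup\tr\ }\GW^{[i]}(k)[1], \]
with $\tr$ the trace map and $\eta\in\GW^{[-1]}_{-1}(k)$ the Bott element.
\end{enumerate}
\end{theo}

The only earlier proof known to us is the one in \cite{Xie}. From it we keep the
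plan of arranging a semi-orthogonal decomposition symmetrically under the duality,
and the trace forms on Swan's bundles. We replace its three long steps.

\emph{The boundary map.} In \cite{Xie}, the last map in (b) is identified by
means of a shifted form on a two-term complex, a boundary formula from \cite{HX},
and a comparison of form functors from \cite{Xie19}. We show instead that there is
a homotopy pushout square
\begin{equation}\label{eq:pushout}
\vcenter{\xymatrix{
\GW^{[i]}(C_0,\sigma)\ar[r]^-{F}\ar[d]_-{\tr} & K(C_0)\ar[d]\\
\GW^{[i]}(k)\ar[r] & \GW^{[i]}(\fA_\sL),}}
\end{equation}
where $F$ forgets the form. It comes from the fact that $\sU_a$ is a Lagrangian
for the trace form. The triangle (b), including its last map, is then the pushout
of the Bott sequence of $C_0$. A related general principle is that split
Poincar\'e--Verdier sequences are pulled back from the metabolic sequence
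\cite{CDH}; we do not use it.

\emph{The map $p_*$.} In \cite{Xie}, the form needed for (2) is built from a
self-duality of the Tate resolution and a truncation lemma. We observe that the
final averaging step of that construction works for any roof representing a
generator of $H^d(Q,\omega)$, so the earlier steps can be dropped. For pushforwards
in general, see \cite{HX,CHN}.

\emph{The decomposition.} The semi-orthogonal decomposition of $D^bQ$ goes back to
Swan, Kapranov \cite{Kap} and Kuznetsov \cite{Kuz}, and \cite{Xie} quotes it from
\cite{Xie19}. We prove it directly. To see that it is full, we apply to the twists
of a Swan bundle the familiar Koszul argument by which $\sO,\dots,\sO(d)$ generate
the derived category (cf.\ \cite{Orl}).

No result of \cite{Swan,Xie19,Xie,HX} is assumed below.

\medskip\noindent\textbf{Convention.} The ring $k$ contains $\frac12$ and is
otherwise arbitrary. We take $d\ge1$, as the statement of (2) requires; for $d=0$
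the proofs of (1) and (a) apply unchanged. In \cite{Xie} the cases (a) and (b) are
labelled by the class of $\sL$ in $\operatorname{Pic}(Q)/2$. As in the proofs
given there, this is to be read as the parity of $\ell$.

\section{Setup}

We use the language of \cite{Sch}. Our dg categories $\fC$ are $k$-linear and
pretriangulated, with weak equivalences and a duality $\sharp$. We write $\cT\fC$
for the associated triangulated category. A \emph{form functor} is a non-singular
exact dg form functor. Naturally isometric form functors induce homotopic maps. An
exact functor $\Phi$ between exact categories with duality, together with a
natural symmetric isomorphism $\Phi(M^*)\cong\Phi(M)^\sharp$, extends to a form
functor on bounded complexes.

We write $\Ch Q$ for the dg category of bounded complexes of vector bundles, and
$D^bQ$ for its derived category, which is the category of perfect complexes. For
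rings, the same notation refers to finitely generated projective left modules. A
triangulated subcategory $\cB\subseteq\cT\fC$ determines a full dg subcategory
$\fB$. By $\fC/\fB$ we mean $\fC$ with the maps whose cone lies in $\cB$ as weak
equivalences. The notation $\cT=\langle\cT_1,\dots,\cT_m\rangle$ means that the
$\cT_j$ generate $\cT$ as a triangulated category and that
$\Hom(\cT_j,\cT_{j'})=0$ for $j>j'$. Each $\cT_j$ is then thick. For $m=2$, each
component maps by an equivalence onto the quotient by the other.

We use additivity and derived invariance for $K$-theory \cite{TT}, and the
following Hermitian statements.

\begin{theo}[{Schlichting \cite[6.5, 6.6, 6.8, 6.1]{Sch}}]\label{tools}\leavevmode
\begin{enumerate}
\item[(i)] \emph{Invariance.} A form functor that induces an equivalence of
triangulated categories induces a stable equivalence on $\GW^{[i]}$.
\item[(ii)] \emph{Localization.} If a form functor $\fB\to\fC$ identifies
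$\cT\fB$ with a thick subcategory of $\cT\fC$, then
$\GW^{[i]}(\fB)\to\GW^{[i]}(\fC)\to\GW^{[i]}(\fC/\fB)$ is a homotopy fibration,
natural in $\fB\to\fC$.
\item[(iii)] \emph{Additivity.} If $\cT\fC=\langle\cH^\sharp,\cH\rangle$, then the
hyperbolic map $K(\fH)\to\GW^{[i]}(\fC)$ is a stable equivalence.
\item[(iv)] \emph{Bott sequence.} The forgetful and hyperbolic maps form a
distinguished triangle
\[ \GW^{[i]}(\fC)\xrightarrow{F}K(\fC)\xrightarrow{H}\GW^{[i+1]}(\fC)
   \xrightarrow{\eta\cup}\GW^{[i]}(\fC)[1]. \]
\end{enumerate}
\end{theo}

The dg category $\Fun([1],\fC)$ of arrows has objectwise weak equivalences and the
duality $(f\colon M_0\to M_1)\mapsto(f^\sharp\colon M_1^\sharp\to M_0^\sharp)$.
Put $IM=(1\colon M\to M)$ and $JM=(0\to M)$. Then $I$ is a form functor. The
functors $I$ and $J$ are left adjoint to taking the source and the target,
respectively. Hence they are fully faithful on triangulated categories, and
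\begin{equation}\label{eq:arrows}
\cT\Fun([1],\fC)=\langle J\cT\fC,\ I\cT\fC\rangle
               =\langle (J\cT\fC)^\sharp,\ J\cT\fC\rangle .
\end{equation}
We record two standard consequences, cf.\ \cite[Lemma A.2]{KSW} and
\cite[\S6]{Sch}.

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item[(i)] If $\cT\fC=\langle\cH^\sharp,\cA,\cH\rangle$ and $\cA^\sharp=\cA$, then
$K(\fH)\oplus\GW^{[i]}(\fA)\xrightarrow{\simeq}\GW^{[i]}(\fC)$.
\item[(ii)] There is a stable equivalence $\GW^{[i]}(\Fun([1],\fC))\simeq K(\fC)$
under which $I$ becomes $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Since $\Hom(\cH,\cA)=0$, morphisms out of $\cH$ do not change on passing to
$\cT\fC/\cA$. So this quotient is $\langle\cH^\sharp,\cH\rangle$. By additivity,
the composite $K(\fH)\to\GW^{[i]}(\fC)\to\GW^{[i]}(\fC/\fA)$ is an equivalence,
and it splits the localization sequence.

(ii) By \eqref{eq:arrows} and additivity, $M\mapsto JM\oplus(JM)^\sharp$ induces an
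equivalence from $K(\fC)$. Forgetting the form and taking the target is a left
inverse, hence an inverse. Its composite with $I$ is $F$.
\end{proof}

\section{Clifford algebras and Swan bundles}

The material of this section is essentially due to Swan \cite{Swan}. We include
the proofs.

\subsection{The quadric and its Clifford algebra}\label{sec:local}
Let $\PP=\operatorname{Proj}S(P^*)$. After localizing $k$ at a prime, $P$ has an
orthogonal basis $e_1,\dots,e_n$ with all $q(e_t)$ units. Let $x_1,\dots,x_n$ be
the dual coordinates. We see that $q$ is a non-zero-divisor in $S(P^*)$ and that
$x_1,\dots,x_{d+1}$ have no common zero on $Q$. Thus $Q$ is locally over $k$ a
union of $d+1$ affine opens, and quasi-coherent cohomology on $Q$ vanishes above
degree $d$.

Recall that $R\Gamma(\sO_\PP(t))=0$ for $-n<t<0$ and that
$R\Gamma(\sO_\PP(-n))=\Lambda^nP[1-n]$. The resolution $\sO_\PP(-2)\to\sO_\PP$ of
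$\sO=\sO_Q$ therefore gives
\begin{equation}\label{eq:coh}
R\Gamma(\sO)=k,\qquad R\Gamma(\sO(t))=0\quad(-d<t<0),\qquad
R\Gamma(\sO(-d))=\Lambda^nP[-d].
\end{equation}

Subscripts of $C$ are read modulo $2$. Let $\tr\colon C_0\to k$ be the trace of the
regular representation, or any unit multiple of it, and extend it by zero on
$C_1$. Locally, $C$ has the basis of units $e_S$, $S\subseteq\{1,\dots,n\}$, with
$e_Se_T\in k^\times e_{S\triangle T}$ and $\sigma(e_S)=\pm e_S$. So $\tr(1)$ is a
unit and $\tr(e_S)=0$ for $S\ne\emptyset$. The following facts can be read off
from this basis.
\begin{itemize}
\item We have $\tr(xy)=\tr(yx)$ and $\tr\circ\sigma=\tr$. The pairing
$\tr(x\sigma(y))$ is perfect on $C_0$ and on $C_1$.
\item Multiplication $C_1\otimes_{C_0}C_1\to C_0$ is bijective, so $C_1$ is an
invertible bimodule.
\item The $k$-algebra $C_0$ is separable. Locally a separability idempotent is
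$2^{1-n}\sum_{|S|\text{ even}}e_S\otimes e_S^{-1}$.
\end{itemize}

\subsection{Clifford sequences}
Put $r=d+1$; this shift only serves to match the indexing of \cite{Xie}. For
$j\in\mathbb Z$ and a finitely generated projective left $C_0$-module $M$, let
\[ \sE_jM=\sO(-j)\otimes_kC_{j+r}\otimes_{C_0}M. \]
The tautological section $s=\sum x_t\otimes e_t$ of $\sO_\PP(1)\otimes P$ acts by
left multiplication and satisfies $s^2=q$. On $Q$ it thus defines a complex
\[ \cdots\xrightarrow{s}\sE_{j+1}M\xrightarrow{s}\sE_jM\xrightarrow{s}
   \sE_{j-1}M\xrightarrow{s}\cdots . \]
As $s$ vanishes nowhere and $q$ is non-degenerate, there is locally on $Q$ a
section $w$ of $\sO(-1)\otimes P$ with $sw+ws=1$. So the complex is locally
contractible. With $\sU_jM=\ker(s\colon\sE_jM\to\sE_{j-1}M)$, it breaks up into
exact sequences of vector bundles
\begin{equation}\label{eq:cliff}
0\longrightarrow\sU_jM\longrightarrow\sE_jM\xrightarrow{\ s\ }\sU_{j-1}M
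\longrightarrow0 .
\end{equation}
We omit $M$ when $M=C_0$. The \emph{Swan bundle} $\sU_j$ is a right $C_0$-module,
and $\sU_jM=\sU_j\otimes_{C_0}M$. Locally over $k$, right multiplication by $e_1$
gives $\sU_j\cong\sU_{j-1}(-1)$. In particular, $\sU_j$ has rank $2^{n-2}$.

\begin{lemma}\label{swan}\leavevmode
\begin{enumerate}
\item[(i)] $R\Gamma(\sU_j(t))=0$ for $j-d<t\le j$.
\item[(ii)] The right action of $C_0$ induces
$C_0^{\mathrm{op}}\cong R\Hom(\sU_j,\sU_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $s^2=q$, the map $s$ is injective on $\PP$ and its cokernel is killed by
$q$. This gives a resolution
\[ 0\to\sO_\PP(-j-2)\otimes C_{j+r}\xrightarrow{\ s\ }
   \sO_\PP(-j-1)\otimes C_{j+r+1}\to\sU_j\to0, \]
from which (i) follows.

As $R\Gamma(\sO_\PP(-1))=0$, an endomorphism of $\sU_j$ lifts uniquely to the
resolution. It is therefore a pair of $k$-linear endomorphisms $\alpha$ of
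$C_{j+r}$ and $\beta$ of $C_{j+r+1}$ with $s\alpha=\beta s$. Then
$s\alpha s=\beta q=s^2\beta$, so also $\alpha s=s\beta$. These two equations say
that $\alpha\oplus\beta$ is a left $C$-linear endomorphism of $C$. Being even, it
is right multiplication by a unique element of $C_0$. Finally, (i) and
\eqref{eq:cliff} give, for $m>0$,
\[ \Ext^m(\sU_j,\sU_j)\cong\Ext^{m+1}(\sU_{j-1},\sU_j)\cong\dots\cong
   \Ext^{m+d}(\sU_{j-d},\sU_j)=0. \qedhere \]
\end{proof}

\section{Construction of symmetric forms}

\subsection{Duality on the Clifford sequence}
Let $\sL=\sO(-\ell)$ and $\sharp=\sHom(-,\sL)$. On $C_0$-modules we use the duality
with coefficient $(C_\ell,\sigma)$. Thus $M^*=\Hom_{C_0}(M,C_\ell)$, with left
action $(c\mu)(m)=\mu(m)\sigma(c)$, and $m\in M$ corresponds to the element
$\mu\mapsto\sigma(\mu(m))$ of $M^{**}$. The formula
\begin{equation}\label{eq:b}
b(x\otimes m,\ y\otimes\mu)=\tr\big(x\,\mu(m)\,\sigma(y)\big)
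\qquad(x,y\in C),
\end{equation}
together with $\sO(-j)\otimes\sO(j-\ell)=\sL$, defines pairings
$b\colon\sE_jM\otimes\sE_{\ell-j}M^*\to\sL$, natural in $M$. They are symmetric
because $\tr\circ\sigma=\tr$. They satisfy $b(sx,y)=b(x,sy)$ because
$\sigma(s)=s$ and $\tr(xy)=\tr(yx)$. They are perfect, as it is enough to check
this for $M=C_0$, where $b$ is the pairing $\tr(x\sigma(y))$ on $C_{j+r}$.

\begin{lemma}\label{dual}
The orthogonal of $\sU_jM$ under $b$ is $\sU_{\ell-j}M^*$. The rule
\[ (sx,sy)\longmapsto b(sx,y)=b(x,sy)
   \qquad(x\in\sE_{j+1}M,\ y\in\sE_{\ell-j}M^*) \]
defines a perfect pairing $\sU_jM\otimes\sU_{\ell-j-1}M^*\to\sL$.
\end{lemma}

\begin{proof}
Since $b$ is perfect, $y$ is orthogonal to $\sU_jM=s\sE_{j+1}M$ if and only if
$sy=0$. So $b$ pairs the subbundle $\sU_jM$ perfectly with
$\sE_{\ell-j}M^*/\sU_{\ell-j}M^*$, which $s$ identifies with
$\sU_{\ell-j-1}M^*$.
\end{proof}

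\subsection{Twisted duality}\label{sec:odd}
Let $\ell=2a+1$. For $j=a$, Lemma~\ref{dual} pairs $\sU_aM$ perfectly with
$\sU_aM^*$. The pairing is symmetric, since $b(sx,y)=b(x,sy)=b(sy,x)$. Hence
$\sU_a\otimes_{C_0}-\colon\Ch C_0\to\Ch Q$ is a form functor for the duality
coefficients $(C_1,\sigma)$ and $\sL$.

\subsection{Trivial duality}\label{sec:even}
Let $\ell=2a$. Formula \eqref{eq:b} makes $TM=C_{a+r}\otimes_{C_0}M$ a form functor
$\Ch C_0\to\Ch k$. The induced map $\GW^{[i]}(C_0,\sigma)\to\GW^{[i]}(k)$ is the
\emph{trace map} $\tr$ of Theorem~\ref{main}. We have $\sE_aM=\sO(-a)\otimes TM$,
and Lemma~\ref{dual} says that the subfunctor $\sU_a$ is a Lagrangian. This allows
us to extend $\sE_a$ from modules to arrows.

\begin{proposition}\label{Phi}
There is a form functor $\Phi\colon\Fun([1],\Ch C_0)\to\Ch Q$ with a natural exact
sequence
\begin{equation}\label{eq:Phi}
0\longrightarrow\sU_aM_1\longrightarrow\Phi(M_0\xrightarrow{f}M_1)\longrightarrow
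\sU_{a-1}M_0\longrightarrow0
\end{equation}
and a natural isometry $\Phi I\cong\sO(-a)\otimes T$.
\end{proposition}

\begin{proof}
It suffices to treat maps $f$ of modules. Define \eqref{eq:Phi} as the pushout of
\eqref{eq:cliff} along $f$, that is,
\[ \Phi(f)=(\sE_aM_0\oplus\sU_aM_1)\big/\{(z,-fz):z\in\sU_aM_0\}. \]
By \eqref{eq:Phi}, $\Phi$ is an exact functor to vector bundles. Pair
$(x,u)\in\Phi(f)$ with $(x',u')\in\Phi(f^*)$, where $x'\in\sE_aM_1^*$ and
$u'\in\sU_aM_0^*$, by
\[ \big\langle(x,u),(x',u')\big\rangle=b(fx,x')+b(u,x')+b(x,u'). \]
This expression is natural in $f$, and it is symmetric because
$b(fx,x')=b(x,f^*x')$. On $(x,u)=(z,-fz)$ it equals $b(z,u')=0$, so it is well
defined. The subbundles $\sU_aM_1$ and $\sU_aM_0^*$ are orthogonal. By
Lemma~\ref{dual}, each of them pairs perfectly with the quotient by the other.
Hence the pairing is perfect, by the five lemma. For $f=1_M$, the isomorphism
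$(x,u)\mapsto x+u$ onto $\sE_aM$ is an isometry, since $b(u,u')=0$.
\end{proof}

\subsection{The canonical duality}
Let $\ell=d$ and $\omega=\sL\otimes\Lambda^nP^*$. By \eqref{eq:coh}, there is a
morphism $\tau\colon\sO\to\omega[d]$ in $D^bQ$ such that $R\Gamma(\tau)$ is an
isomorphism. Write $\tau=t\epsilon^{-1}$ for a roof
$\sO\xleftarrow{\epsilon}X\xrightarrow{t}\omega[d]$ in $\Ch Q$, with $\epsilon$ a
quasi-isomorphism. Put
\begin{equation}\label{eq:average}
\varphi=\tfrac12(\epsilon\otimes t+t\otimes\epsilon)\colon
X\otimes X\longrightarrow\omega[d].
\end{equation}

\begin{proposition}\label{roof}
Give $\Ch k$ and $\Ch Q$ the dualities with values in $\Lambda^nP[i-d]$ and
$\sL[i]$. Then $\varphi$ defines a symmetric duality compatibility map for
$X\otimes_k-\colon\Ch k\to\Ch Q$, and $R\Gamma$ turns this map into an isomorphism.
\end{proposition}

\begin{proof}
The switch of $X\otimes X$ exchanges the two summands of $\varphi$, so $\varphi$ is
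symmetric. Since $\omega[d]\otimes\Lambda^nP[i-d]=\sL[i]$, tensoring with $\varphi$
gives a symmetric map $X\otimes V^*\to(X\otimes V)^\sharp$ for $V\in\Ch k$. When
$X$ is identified with $\sO$ in $D^bQ$ by $\epsilon$, both summands become $\tau$.
So the compatibility map becomes $\tau\otimes V^*$, which $R\Gamma$ inverts.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Semi-orthogonal decomposition and duality}
By \eqref{eq:coh} and Lemma~\ref{swan}(ii), the functors
\[ \sO(j)\otimes_k-\colon D^bk\to D^bQ,\qquad
   \sU_j\otimes_{C_0}-\colon D^bC_0\to D^bQ \]
are fully faithful. Denote their essential images by $\cA_j$ and $\cU_j$.

\begin{theo}\label{sod}
For $-1\le a\le d-1$, we have
\[ D^bQ=\langle\cA_{1-d},\dots,\cA_{-a-1},\ \cU_a,\ \cA_{-a},\dots,\cA_0\rangle. \]
\end{theo}

\begin{proof}
Lemma~\ref{dual} with $\ell=0$ gives $\sU_a^\vee\cong\sU_{-a-1}$.
Semi-orthogonality now follows from \eqref{eq:coh} and Lemma~\ref{swan}(i).

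Let $G\in D^bQ$. As $Q$ is smooth and projective over $k$, the complexes
$R\Hom(\sO(j),G)$ and $N=R\Hom(\sU_a,G)$ are perfect over $k$. By separability $N$
is a retract of $C_0\otimes_kN$, so it is perfect over $C_0$. Thus the inclusion of
each component has a right adjoint, and it remains to show that an object $G$ right
orthogonal to all the components is zero.

For such a $G$, the sequences \eqref{eq:cliff} with $0\le j\le d-1$ show that
$R\Hom(\sU_j,G)=0$ for $-1\le j\le d-1$. We may localize $k$ at a prime, so that
$\sU_j\cong\sU_0(-j)$. Then $G'=\sU_0^\vee\otimes G$ satisfies $R\Gamma(G'(j))=0$
for $d+1$ consecutive values of $j$. The Koszul complex of $x_1,\dots,x_{d+1}$ is
exact on $Q$. It has $d+2$ terms, sums of copies of $\sO(-d-1),\dots,\sO$. Its
twists therefore propagate the vanishing, one step at a time, to all
$j\in\mathbb Z$. Since $\sO(1)$ is ample, $G'=0$. Since $\sU_0$ has positive rank,
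$G=0$.
\end{proof}

\begin{definition}\label{def:A}
For $\sL=\sO(-\ell)$, put $\cA_\sL=\cU_a$ if $\ell=2a+1$, and
$\cA_\sL=\langle\cU_a,\cA_{-a}\rangle$ if $\ell=2a$. The latter pair is
semi-orthogonal by Lemma~\ref{swan}(i).
\end{definition}

We have $\cA_{-j}^\sharp=\cA_{j-\ell}$, and $\cU_j^\sharp=\cU_{\ell-j-1}$ by
Lemma~\ref{dual}. For $\ell=2a$, the sequence \eqref{eq:cliff} gives
$\cU_{a-1}\subseteq\cA_\sL$. Hence $\cA_\sL^\sharp=\cA_\sL$ for every $\ell$.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $\cH$ be generated by the $\cA_{-j}$ with $0\le j<\ell/2$. There are
$\lfloor d/2\rfloor$ of these, so $K(\fH)\simeq K(k)^{\lfloor d/2\rfloor}$. Since
$\ell=d-1$, Theorem~\ref{sod} with $a=\lfloor\ell/2\rfloor$ reads
$D^bQ=\langle\cH^\sharp,\cA_\sL,\cH\rangle$. Apply Corollary~\ref{cor}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $\cH$ be generated by the $\cA_{-j}$ with $0<j<\ell/2$. There are
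$\lceil d/2\rceil-1$ of these. Since $\ell=d$, Theorem~\ref{sod} with
$a=\lfloor\ell/2\rfloor$ reads
\[ D^bQ=\langle\cB,\cA_0\rangle,\qquad
   \cB=\langle\cH^\sharp,\cA_\sL,\cH\rangle. \]
Thus $\cB$ is the kernel of $R\Gamma$, and it is stable under $\sharp$. By
Corollary~\ref{cor}(i), the first term of the localization sequence
\[ \GW^{[i]}(\fB)\longrightarrow\GW^{[i]}(Q,\sL)\longrightarrow
   \GW^{[i]}(\Ch Q/\fB) \]
is $K(k)^{\lceil d/2\rceil-1}\oplus\GW^{[i]}(\fA_\sL)$. The weak equivalences of
$\Ch Q/\fB$ are the maps inverted by $R\Gamma$. So Proposition~\ref{roof} makes
$X\otimes_k-\colon\Ch k\to\Ch Q/\fB$ a form functor. On triangulated categories it
is the equivalence $D^bk\simeq\cA_0\simeq D^bQ/\cB$, whose inverse is
$R\Gamma=Rp_*$. By invariance it identifies the third term with
$\GW^{[i-d]}(k,\Lambda^nP)$, and $p_*$ is the resulting map.
\end{proof}

\begin{remark}
The map $p_*$ is defined in the same way in \cite{Xie}, for one particular roof.
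There $X$ is a truncated Tate resolution, $\epsilon$ is its augmentation and $t$ is
the projection to its lowest term. The form of \cite[Lemma A.1]{Xie} is then
\eqref{eq:average}. The proof above works for every roof, so it covers that choice.
\end{remark}

\subsection{The case of odd $\ell$}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
The form functor $\sU_a\otimes_{C_0}-$ of \S\ref{sec:odd} induces the equivalence
$D^bC_0\simeq\cU_a=\cA_\sL$. Apply invariance.
\end{proof}

\subsection{The case of even $\ell$}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
By \eqref{eq:Phi}, the functor $\Phi$ takes values in $\fA_\sL$. Consider the
commutative square of form functors
\[ \xymatrix{
\Ch C_0\ar[r]^-{I}\ar[d]_-{\Phi I} & \Fun([1],\Ch C_0)\ar[d]^-{\Phi}\\
\fA_{-a}\ar[r] & \fA_\sL .} \]
By \eqref{eq:arrows}, the Verdier quotient of the top row is identified with
$D^bC_0$ by $J$. By Definition~\ref{def:A}, the Verdier quotient of the bottom row
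is identified with $D^bC_0$ by $\sU_a\otimes_{C_0}-$. Since $\Phi JM=\sU_aM$ by
\eqref{eq:Phi}, the functor $\Phi$ induces an equivalence of the two quotients. By
localization and invariance, $\GW^{[i]}$ takes the square to a homotopy pushout.

The form functor $\sO(-a)\otimes_k-$ identifies $\GW^{[i]}(k)$ with
$\GW^{[i]}(\fA_{-a})$. By Proposition~\ref{Phi}, the left map then becomes $\tr$.
By Corollary~\ref{cor}(ii), the top map is $F$. We have thus obtained the homotopy
pushout \eqref{eq:pushout}. Pushing out the Bott sequence of $C_0$ along $\tr$
gives a map of distinguished triangles
\[ \xymatrix@C=1.8pc{
\GW^{[i]}(C_0,\sigma)\ar[r]^-{F}\ar[d]_-{\tr} & K(C_0)\ar[r]^-{H}\ar[d] &
\GW^{[i+1]}(C_0,\sigma)\ar[r]^-{\eta\cup}\ar@{=}[d] &
\GW^{[i]}(C_0,\sigma)[1]\ar[d]^-{\tr[1]}\\
\GW^{[i]}(k)\ar[r] & \GW^{[i]}(\fA_\sL)\ar[r] &
\GW^{[i+1]}(C_0,\sigma)\ar[r] & \GW^{[i]}(k)[1].} \]
The map $\tr$ is induced by a $k$-linear form functor, so it commutes with
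$\eta\cup$. Hence the last map of the bottom row is $\eta\cup\tr$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDH}
B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin,
T. Nikolaus and W. Steimle,
{\it Hermitian $K$-theory for stable $\infty$-categories II: Cobordism categories
and additivity}, arXiv:2009.07224.

\bibitem{CHN}
B. Calm\`es, Y. Harpaz and D. Nardin,
{\it A motivic spectrum representing hermitian $K$-theory}, arXiv:2402.15136.

\bibitem{HX}
T. Huang and H. Xie,
{\it The connecting homomorphism for Hermitian $K$-theory}, arXiv:2311.02318.

\bibitem{Kap}
M. Kapranov,
{\it On the derived categories of coherent sheaves on some homogeneous spaces},
Invent. Math. 92 (1988), 479--508.

\bibitem{KSW}
M. Karoubi, M. Schlichting and C. Weibel,
{\it Grothendieck--Witt groups of some singular schemes},
Proc. Lond. Math. Soc. 122 (2021), 521--536.

\bibitem{Kuz}
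A. Kuznetsov,
{\it Derived categories of quadric fibrations and intersections of quadrics},
Adv. Math. 218 (2008), 1340--1369.

\bibitem{Orl}
D. Orlov,
{\it Remarks on generators and dimensions of triangulated categories},
Mosc. Math. J. 9 (2009), 153--159.

\bibitem{Sch}
M. Schlichting,
{\it Hermitian $K$-theory, derived equivalences and Karoubi's fundamental theorem},
J. Pure Appl. Algebra 221 (2017), 1729--1844.

\bibitem{Swan}
R. G. Swan,
{\it $K$-theory of quadric hypersurfaces}, Ann. of Math. 122 (1985), 113--153.

\bibitem{TT}
R. W. Thomason and T. Trobaugh,
{\it Higher algebraic $K$-theory of schemes and of derived categories},
The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem{Xie19}
H. Xie,
{\it Witt groups of smooth projective quadrics}, Adv. Math. 346 (2019), 70--123.

\bibitem{Xie}
H. Xie,
{\it Hermitian $K$-theory of quadric hypersurfaces}, arXiv:1601.06633.

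\end{thebibliography}
\end{document}
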